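\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3cm, right=3cm, top=3cm, bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Err}{\operatorname{Err}}

\begin{document}

\title[Stationary states of the boundary driven Blume-Capel model]
{Boundary driven weakly asymmetric Blume-Capel model: stationary states and phase diagram in a strong field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Blume-Capel model, Hydrostatic limit, Boundary induced phase transitions, Extremal current principle, Systems of conservation laws.}
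\subjclass[2020]{82C22, 60K35, 82C26, 35L65}

\begin{abstract}
We consider the Blume-Capel exchange dynamics, and its analogue with $n$ conserved quantities, on an interval of $N$ sites between two reservoirs of Dirichlet or Robin type. The asymmetry $\eps$ of a jump is small and the total field $N\eps$ is large, with no relation imposed between these two conditions. We first prove that the height functions of the process satisfy a one-parameter family of maximum principles, up to the boundary. We then classify the trajectories that obey these principles and obtain the stationary state: outside an event of exponentially small probability, its densities and currents are close to those of the solution of a Riemann problem at the origin. This gives a phase diagram with $2n+1$ phases, five for the Blume-Capel model, and extends the extremal current principle to a system with several conservation laws.
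\end{abstract}

\maketitle

\section{Introduction}

We study the stationary state of a one-dimensional exchange process with several conserved quantities, driven by an external field and by two reservoirs. The main example is the boundary driven weakly asymmetric Blume-Capel model, whose spins take the values $-1,0,1$ and whose bulk dynamics conserves the magnetization and the concentration. Mourragui and Pr\'evost \cite{mp} derived its hydrodynamic limit and its dynamical large deviations for a bounded field and mixed Dirichlet-Neumann boundary conditions. They single out two further problems: to describe the invariant measure, and to treat Robin boundary conditions.

With one conserved quantity, the stationary state of a driven system is selected by the \emph{extremal current principle} of Krug \cite{krug} and Popkov and Sch\"utz \cite{ps99}. The bulk density maximizes or minimizes the current over the interval between the two reservoir densities, according to their order. This produces the low density, high density and maximal current phases. The principle has been proved for the asymmetric exclusion process \cite{lig,dehp} and for a class of attractive systems \cite{bah}; see also \cite{dmox} for slowly varying reservoirs.

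Much less is known with several conserved quantities. Some two-species models with special boundary rates are solvable by a matrix product Ansatz, see for instance \cite{uch,cmrv}. Some hydrostatic limits are known in the diffusive scaling, under conditions on the parameters \cite{msv}. For general reservoirs, the physics literature predicts that the bulk state is the value at the origin of the solution of a Riemann problem \cite{ps04,cz,zahra2}. Sch\"utz and Zahra \cite{sz} recently worked out the Riemann problem and the boundary induced transitions for the $n$-species exchange process. These predictions rest on the Euler equations and on an assumption about their boundary conditions. They cannot be taken for granted: a model with the same bulk structure and other boundary rates appears to break symmetry spontaneously \cite{efgm,ps04}. To our knowledge, the selection rule has not been proved for a coupled system with arbitrary reservoir densities. It is also observed in \cite{zahra1} that no analogue of the max-min formula is known in this setting.

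Our goal is to prove the selection rule for the Blume-Capel model, and for any number of species, and to give such a formula. We allow all positive reservoir densities, and reservoirs of Dirichlet or Robin type. We only require that the asymmetry $\eps$ be small and that $N\eps$ be large. The result thus covers the diffusive scaling with a large field, the thermodynamic limit at a fixed small asymmetry, and everything in between. For comparison, the work of Fritz and T\'oth \cite{ft} on the three-state model on the torus needs $\eps\ll N^{-1/2}$, and gives convergence to a set of entropy solutions.

The main difficulty is that neither attractiveness nor an explicit invariant measure is available. We use instead the following property of the Euler equations: for every $\lambda$, a certain linear combination of the densities has a flux proportional to itself. This structure goes back to Temple \cite{temple} and Serre \cite{serre}, and is used in \cite{ft} for compensated compactness. We show that it gives maximum principles for the microscopic height functions, including at the reservoirs. The proof combines the exponential transform of G\"artner \cite{gartner} with a corrector, as in the perturbed test function method \cite{evans}. We then prove that a trajectory which has obeyed these principles since time $-\infty$ is stationary and explicit. This step uses an interaction functional in the spirit of Glimm \cite{glimm}. The idea of deducing hydrostatics from the long time behavior of the macroscopic dynamics is taken from \cite{flm,bah}.

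Section 2 defines the model and Section 3 states the results. Section 4 reduces them to three propositions. Section 5 proves the two which concern the particle system, and Section 6 proves the classification of the limit trajectories. The Appendix contains the construction of the corrector and some elementary facts.

\section{Description of the model}

Fix $n\ge1$, the set of species $S=\{0,\dots,n\}$, and real numbers $E_0<E_1<\dots<E_n$. Denote by $\Delta$ the set of probability vectors on $S$, and fix $\rho^-,\rho^+\in\Delta$ with positive entries. The state space is $\mathbb X_N=S^{\{1,\dots,N\}}$. We write $\sigma^{x,x+1}$ for the configuration $\sigma$ with the values at $x$ and $x+1$ exchanged, and $\sigma^{x\to\beta}$ for $\sigma$ with the value at $x$ replaced by $\beta$. The generator is
\begin{align*}
(\mathfrak L F)(\sigma)={}&\sum_{x=1}^{N-1}C_\eps(\sigma(x),\sigma(x+1))\,[F(\sigma^{x,x+1})-F(\sigma)]\\
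&+\gamma^-\sum_{\beta\in S}\rho^-_\beta\,[F(\sigma^{1\to\beta})-F(\sigma)]
+\gamma^+\sum_{\beta\in S}\rho^+_\beta\,[F(\sigma^{N\to\beta})-F(\sigma)].
\end{align*}
Here $\eps,\gamma^\pm>0$, and the exchange rates are positive and satisfy
\begin{equation}\label{rates}
C_\eps(\alpha,\beta)=1+\eps D(\alpha,\beta)+o(\eps),\qquad
D(\alpha,\beta)-D(\beta,\alpha)=E_\alpha-E_\beta .
\end{equation}
The process $(\sigma_s)_{s\ge0}$ is irreducible, and we denote its invariant measure by $\mu_N^{SS}$.

The Blume-Capel model of \cite{mp} in dimension one corresponds to $n=2$ and $C_\eps(\alpha,\beta)=\exp\{\eps(E_\alpha-E_\beta)/2\}$. The $E_\alpha$ are then the values of $E^1\xi+E^2\xi^2$ at the spins $\xi=-1,0,1$, in increasing order. They are distinct when $E^1\notin\{0,E^2,-E^2\}$. The reservoirs above are those of \cite{mp}, where $\eps$ is of order $1/N$.

Fix $\kappa^-,\kappa^+\in[0,\infty)$. Our results hold when
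\begin{equation}\label{varpi}
\varpi:=\eps+\frac1{N\eps}+\Big|\frac{\eps}{\gamma^-}-\kappa^-\Big|+\Big|\frac{\eps}{\gamma^+}-\kappa^+\Big|
\end{equation}
is small. A reservoir is of Dirichlet type if its parameter $\kappa^\pm$ vanishes, and of Robin type otherwise.

\section{The results}

\subsection{Notation}

Let $(e_\alpha)_{\alpha\in S}$ be the canonical basis of $\R^{n+1}$. The \emph{height function} $\mathsf H_s(x)\in\Z^{n+1}$, $0\le x\le N$, starts from $\mathsf H_0(x)=\sum_{z=1}^x e_{\sigma_0(z)}$ and evolves as follows.
\begin{itemize}
\item An exchange of the pair $(\alpha,\beta)$ at $(x,x+1)$ adds $e_\beta-e_\alpha$ to $\mathsf H(x)$.
\item A replacement of $\alpha$ by $\beta$ at site $1$ adds $e_\alpha-e_\beta$ to $\mathsf H(0)$.
\item A replacement of $\alpha$ by $\beta$ at site $N$ adds $e_\beta-e_\alpha$ to $\mathsf H(N)$.
\end{itemize}
Thus $\mathsf H_s(x)-\mathsf H_s(x-1)=e_{\sigma_s(x)}$, and $\mathsf H_0(x)-\mathsf H_s(x)$ is the vector of the net currents through the bond $(x,x+1)$ up to time $s$. We set
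\[
H^N(t,y)=N^{-1}\mathsf H_{Nt/\eps}(Ny),\qquad t\ge0,\ y\in[0,1],
\]
with linear interpolation in $y$.

For $\rho\in\Delta$, define the mean field and the flux by
\[
\bar E(\rho)=\sum_\alpha E_\alpha\rho_\alpha,\qquad j_\alpha(\rho)=\rho_\alpha\big(E_\alpha-\bar E(\rho)\big).
\]
Let $I_k=(E_{k-1},E_k)$ for $1\le k\le n$, let $I=\bigcup_kI_k$, and let $V=E_n-E_0$. For $\lambda\in I$ and $h\in\R^{n+1}$, put
\[
u_\lambda(h)=\sum_{\alpha\in S}\frac{h_\alpha}{\lambda-E_\alpha}.
\]
Writing $E_\alpha-\bar E=(E_\alpha-\lambda)+(\lambda-\bar E)$, we obtain the basic identity
\begin{equation}\label{flux}
u_\lambda(j(\rho))+1=\big(\lambda-\bar E(\rho)\big)\,u_\lambda(\rho).
\end{equation}

If $\rho$ has positive entries, $\lambda\mapsto u_\lambda(\rho)$ decreases from $+\infty$ to $-\infty$ on each $I_k$. Its zeros $r_k(\rho)\in I_k$ are the \emph{Riemann invariants}. They extend continuously to $\Delta$, with values in $\bar I_k$, and
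\begin{equation}\label{factor}
u_\lambda(\rho)=\frac{\prod_{k}(\lambda-r_k(\rho))}{\prod_\alpha(\lambda-E_\alpha)},\qquad
\bar E(\rho)=\sum_\alpha E_\alpha-\sum_kr_k(\rho).
\end{equation}
The second formula follows from the first by expansion at infinity. Taking residues shows that each $r\in\prod_kI_k$ is the vector of invariants of exactly one $\rho\in\Delta$, denoted by $\rho[r]$. For $\lambda\in I_k$,
\begin{equation}\label{sign}
u_\lambda(\rho)=(r_k(\rho)-\lambda)\,\omega_\lambda(\rho),\qquad
\omega_\lambda(\rho)=\frac{\prod_{i\ne k}|\lambda-r_i(\rho)|}{\prod_\alpha|\lambda-E_\alpha|},
\end{equation}
and $\omega_\lambda$ lies between two positive constants which depend only on $\lambda$.

\subsection{Phase diagram}

The reservoirs enter only through the functions
\[
f^-(\lambda)=u_\lambda(\rho^-)+\kappa^-,\qquad f^+(\lambda)=u_\lambda(\rho^+)-\kappa^+ .
\]
Each has a unique zero $r_k^\pm$ in $I_k$, and $f^\pm(\lambda)$ has the sign of $r_k^\pm-\lambda$ on $I_k$. Define
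\[
\ell_k=\sum_{i<k}r_i^++\sum_{i>k}r_i^--\sum_\alpha E_\alpha,
\]
\[
v_k^-=r_k^-+\min(r_k^-,r_k^+)+\ell_k,\qquad v_k^+=r_k^++\max(r_k^-,r_k^+)+\ell_k .
\]
These are the extreme speeds of the $k$-th wave in the Riemann problem for $\partial_t\rho+\partial_yj(\rho)=0$ with data $\rho[r^-]$ and $\rho[r^+]$. This wave is a rarefaction if $r_k^-<r_k^+$ and a shock if $r_k^->r_k^+$. We shall only use that $v_k^-\le v_k^+$ and
\[
v_{k+1}^--v_k^+=\min(r_{k+1}^-,r_{k+1}^+)-\max(r_k^-,r_k^+)>0 .
\]
In particular, at most one index $k$ satisfies $v_k^-\le0\le v_k^+$. We call it \emph{critical}. Set
\begin{equation}\label{rstar}
r_k^*=\begin{cases}
r_k^-&\text{if }v_k^->0,\\
r_k^+&\text{if }v_k^+<0,\\
-\ell_k/2&\text{if $k$ is critical and }r_k^-\le r_k^+ .
\end{cases}
\end{equation}

If \eqref{rstar} defines all the $r_k^*$, let $\rho^*=\rho[r^*]$ and $J^*=j(\rho^*)$, and let $\mathcal S$ consist of the constant profile $\rho^*$. There are $n+1$ phases without a critical index, and $n$ phases of maximal current type.

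The only other possibility is \emph{coexistence}: for some $k$, we have $r_k^->r_k^+$ and $r_k^-+r_k^++\ell_k=0$. Let then $\rho^{*,\pm}$ be the state with invariants $r_i^*$ for $i\ne k$ and $r_k^\pm$. By \eqref{flux} and \eqref{factor}, these two states have the same flux, which we call $J^*$. In this case $\mathcal S$ is the set of the profiles $\rho^{*,-}\mathbf 1_{[0,y_0]}+\rho^{*,+}\mathbf 1_{(y_0,1]}$, $y_0\in[0,1]$.

\subsection{Stationary state}

\begin{theorem}\label{main}
For every $\delta>0$ there exist $T,c,\varpi_0>0$ such that the following holds when $\varpi\le\varpi_0$. For every initial configuration and every $t\ge T$, with probability at least $1-e^{-cN}$ there is a profile $\rho\in\mathcal S$ such that
\begin{equation}\label{good}
\sup_{s,y\in[0,1]}\Big|H^N(t+s,y)-H^N(t,0)-\int_0^y\rho(z)\,dz+sJ^*\Big|\le\delta .
\end{equation}
\end{theorem}

Let $\mathbf J_N\in\R^{n+1}$ be the mean current through a bond per unit time under $\mu_N^{SS}$.

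\begin{corollary}[Hydrostatic limit]\label{hydrostatic}
For every $\delta>0$ there is $c>0$ such that, for $\varpi$ small enough,
\[
\mu_N^{SS}\Big(\inf_{\rho\in\mathcal S}\ \max_{0\le x\le N}\Big|\frac1N\sum_{z=1}^xe_{\sigma(z)}-\int_0^{x/N}\rho(z)\,dz\Big|>\delta\Big)\le e^{-cN}.
\]
Moreover, $\eps^{-1}\mathbf J_N\to J^*$ as $\varpi\to0$.
\end{corollary}

The limiting current has the following characterization.

\begin{theorem}[Extremal current principle]\label{extremal}
The vector $J^*$ is the only $J\in\R^{n+1}$ with $\sum_\alpha J_\alpha=0$ such that, for every $1\le k\le n$,
\[
\min_{r_k^-\le\lambda\le r_k^+}\ \sum_\alpha\frac{J_\alpha}{E_\alpha-\lambda}=1\quad\text{if }r_k^-\le r_k^+,\qquad
\max_{r_k^+\le\lambda\le r_k^-}\ \sum_\alpha\frac{J_\alpha}{E_\alpha-\lambda}=1\quad\text{if }r_k^->r_k^+ .
\]
\end{theorem}

For $n=1$ and $(E_0,E_1)=(0,1)$, the sum equals $J_1/(\lambda(1-\lambda))$, and we recover the principle of \cite{krug,ps99}.

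\subsection{The Blume-Capel model}

Take $E^1=1$ and $E^2=0$. In terms of the magnetization $m$ and the concentration $\phi$, the invariants $r_1<0<r_2$ are the roots of $\lambda^2+m\lambda-(1-\phi)$. Hence $m=-(r_1+r_2)$ and $\phi=1+r_1r_2$. The currents of $m$ and $\phi$ are $\phi-m^2$ and $m(1-\phi)$. The five phases are:
\[
\begin{array}{l|l}
\text{condition}&(r_1^*,r_2^*)\\ \hline
r_1^-+\min(r_1^-,r_1^+)+r_2^->0&(r_1^-,\,r_2^-)\\
2r_1^-\le-r_2^-\le2r_1^+&(-r_2^-/2,\,r_2^-)\\
r_1^++\max(r_1^-,r_1^+)+r_2^-<0<r_1^++r_2^-+\min(r_2^-,r_2^+)&(r_1^+,\,r_2^-)\\
2r_2^-\le-r_1^+\le2r_2^+&(r_1^+,\,-r_1^+/2)\\
r_1^++r_2^++\max(r_2^-,r_2^+)<0&(r_1^+,\,r_2^+)
\end{array}
\]
In the third phase, the bulk takes one invariant from each reservoir. This has no counterpart with one conserved quantity.

\begin{remark}
At a fixed small $\eps$, or at a fixed large $N\eps$, our statements hold up to an error $\delta$. We do not identify the exact limit in these two cases, nor the position $y_0$ of the shock at coexistence. We do not construct the matrix product representation asked for in \cite{mp}. The proof is one-dimensional, and it leaves aside the Neumann case $\kappa^\pm=\infty$.
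\end{remark}

\section{Steps to prove the main results}

To a function $H(t,y)\in\R^{n+1}$ and to $\lambda\in I$, we associate
\[
G_\lambda(t,y)=u_\lambda(H(t,y))-t .
\]
If $\partial_yH=\rho$ and $\partial_tH=-j(\rho)$, then \eqref{flux} gives $\partial_tG_\lambda+(\lambda-\bar E(\rho))\partial_yG_\lambda=0$. One therefore expects $G_\lambda$ to obey a maximum principle with speed of propagation $V$. The first step is to prove this for the particle system.

A \emph{test} is a tuple $\tau=(\zeta,\lambda,t_1,t_2,\varphi)$, where $\zeta\in\{-1,1\}$, $\lambda\in I$, $t_1<t_2$, and $\varphi\in\mathcal C^2([t_1,t_2]\times[0,1])$ satisfies
\begin{equation}\label{test}
\partial_t\varphi\ge V|\partial_y\varphi|,\qquad
\partial_y\varphi(t,0)\le\zeta f^-(\lambda),\qquad
\partial_y\varphi(t,1)\ge\zeta f^+(\lambda).
\end{equation}
We set
\[
\Err_\tau(H)=\sup_{t_1\le t\le t_2}\max_y\,(\zeta G_\lambda-\varphi)(t,y)-\max_y\,(\zeta G_\lambda-\varphi)(t_1,y).
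\]

\begin{proposition}[Microscopic maximum principle]\label{micro}
For every test $\tau$ and every $\delta>0$, there is $c>0$ such that, for $\varpi$ small enough, every initial configuration and every $t_0\ge-t_1$,
\[
\mathbb P\big(\Err_\tau(H^N(t_0+\cdot\,,\cdot))>\delta\big)\le e^{-cN}.
\]
\end{proposition}

\begin{definition}\label{adm}
A Lipschitz function $H:(-\infty,0]\times[0,1]\to\R^{n+1}$ is an \emph{admissible trajectory} if each $H_\alpha$ is nondecreasing in $y$, if $\sum_\alpha H_\alpha(t,y)=y$, and if
\begin{equation}\label{MP}
\zeta G_\lambda(t,y)\le\max\big\{\zeta G_\lambda(t-h,z):\ z\in[0,1],\ |z-y|\le Vh\big\}
\end{equation}
for all $\zeta\in\{-1,1\}$, $\lambda\in I$, $t\le0$, $y\in[0,1]$ and $h>0$ which satisfy both of the following conditions:
\begin{itemize}
\item[(L)] $\zeta f^-(\lambda)\ge0$ or $y>Vh$;
\item[(R)] $\zeta f^+(\lambda)\le0$ or $1-y>Vh$.
\end{itemize}
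\end{definition}

\begin{proposition}[Limit points]\label{limit}
There is a sequence of tests $(\tau_l)_{l\ge1}$, all with $t_2\le0$, which has the following property. Let $H^i$ be a realization of $H^N(T_i+\cdot\,,\cdot)$, where $T_i\to\infty$ and the parameters of the process may depend on $i$. If $\Err_{\tau_l}(H^i)\to0$ for every $l$, then a subsequence of $H^i-H^i(0,0)$ converges locally uniformly on $(-\infty,0]\times[0,1]$ to an admissible trajectory.
\end{proposition}

\begin{proposition}[Classification]\label{liouville}
Every admissible trajectory has the form
\[
H(t,y)=H(0,0)+\int_0^y\rho(z)\,dz-tJ^*,\qquad \rho\in\mathcal S .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By the Markov property, it is enough to treat $t=T$. Suppose that the statement fails for some $\delta$. For each $i$, choose $T_i\ge i+1$ such that the time intervals of $\tau_1,\dots,\tau_i$ lie in $[-T_i,0]$. By Proposition \ref{micro}, there is $c_i>0$ such that, for small $\varpi$, the event
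\[
\max_{l\le i}\Err_{\tau_l}(H^N(T_i+\cdot\,,\cdot))>1/i
\]
has probability at most $ie^{-2c_iN}$. This is smaller than $e^{-c_iN}$ for small $\varpi$, since $N\ge\varpi^{-2}$.

By assumption, there are parameters with $\varpi$ arbitrarily small, and an initial configuration, for which \eqref{good} fails at $t=T_i-1$ for all $\rho\in\mathcal S$ with probability larger than $e^{-c_iN}$. Hence some realization $H^i$ has this failure and passes the first $i$ tests within $1/i$. By Propositions \ref{limit} and \ref{liouville}, a subsequence of $H^i-H^i(0,0)$ converges uniformly on $[-1,0]\times[0,1]$ to $\int_0^y\rho-tJ^*$ for some $\rho\in\mathcal S$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hydrostatic}]
Start the process from $\mu_N^{SS}$. The first assertion is \eqref{good} with $s=0$. For the second, let
\[
X=N^{-2}\sum_{x=1}^{N-1}\big[\mathsf H_0(x)-\mathsf H_{N/\eps}(x)\big],
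\]
so that $\mathbb E X=(1-1/N)\eps^{-1}\mathbf J_N$. By \eqref{good} and stationarity, $X\to J^*$ in probability. The part of the drift of $\sum_{x=1}^{N-1}\mathsf H(x)$ which comes from the term $1$ in \eqref{rates} telescopes, so this drift is $O(1+N\eps)$. Thus $X$ is the sum of a bounded variable and of a martingale increment with variance $O(N^{-2}\eps^{-1})$. It is therefore bounded in $L^2$, and $\mathbb EX\to J^*$.
\end{proof}

Theorem \ref{extremal} is proved at the end of Section \ref{sec:class}.

\section{Maximum principles for the particle system}

\subsection{Proof of Proposition \ref{micro}}

By the Markov property, we may assume that $t_0=t_1=0$. Fix $\eta>0$, choose $\Theta\ge V^2/\eta$, and put $\theta=\Theta\eps$. Below, $K$ and the constants in $O(\cdot)$ depend on $\tau$, $\eta$ and $\Theta$, but not on $N$, $\eps$ or $\gamma^\pm$. The symbol $o(1)$ refers to $\varpi\to0$, and is uniform in the site, the time and the configuration.

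\subsubsection*{Exponential transform}
Let $w(\alpha)=\zeta/(\lambda-E_\alpha)$ and $w_x=w(\sigma(x))$. At the microscopic time $s\le Nt_2/\eps$, define
\[
g_x=\zeta u_\lambda(\mathsf H(x))-\zeta\eps s-N\varphi(\eps s/N,x/N),\qquad
Z_x=e^{\theta g_x},\qquad
U=\frac{Z_0}{\gamma^-}+\sum_{x=1}^{N-1}Z_x+\frac{Z_N}{\gamma^+}.
\]
Denote by $p_x$ and $q_x$ the values of $\partial_y\varphi$ and $\partial_t\varphi$ at $(\eps s/N,x/N)$. Then
\begin{equation}\label{incr}
g_{x+1}-g_x=w_{x+1}-p_x+O(1/N),\qquad g_x-g_{x-1}=w_x-p_x+O(1/N),
\end{equation}
and $\partial_sg_x=-\eps(\zeta+q_x)$. The increments of $g$ are bounded, so $Z_z\ge Z_x/K$ when $|z-x|\le1/\theta$. Since $N\theta\to\infty$, it follows that
\begin{equation}\label{spread}
\max_{0\le x\le N}Z_x\le K\theta U .
\end{equation}

\subsubsection*{Bulk terms}
Let $1\le x\le N-1$. The only transition which changes $Z_x$ is the exchange at $(x,x+1)$. By \eqref{incr}, it multiplies $Z_x$ by
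\[
e^{\theta(w_{x+1}-w_x)}=\frac{Z_{x+1}Z_{x-1}}{Z_x^2}\big(1+O(\theta/N)\big).
\]
We have the identity
\[
\frac{Z_{x+1}Z_{x-1}}{Z_x}-Z_x=Z_{x+1}-2Z_x+Z_{x-1}+\frac{(Z_{x+1}-Z_x)(Z_{x-1}-Z_x)}{Z_x},
\]
whose last term equals $-\theta^2Z_x[(w_x-p_x)(w_{x+1}-p_x)+o(1)]$. Using \eqref{rates} and $1/N=o(\eps)$, we get
\begin{equation}\label{bulk}
(\partial_s+\mathfrak L)Z_x=Z_{x+1}-2Z_x+Z_{x-1}
+\eps\theta Z_x\big[W_{p_x}(\sigma(x),\sigma(x+1))-q_x+o(1)\big],
\end{equation}
where
\[
W_p(\alpha,\beta)=-\Theta(w(\alpha)-p)(w(\beta)-p)+D(\alpha,\beta)(w(\beta)-w(\alpha))-\zeta .
\]

\subsubsection*{Boundary terms}
The second differences in \eqref{bulk} add up to $(Z_0-Z_1)+(Z_N-Z_{N-1})$. At the left end,
\begin{align*}
(\partial_s+\mathfrak L)\frac{Z_0}{\gamma^-}&=\theta Z_0\big[w_1-\zeta u_\lambda(\rho^-)-\kappa^-(\zeta+q_0)+o(1)\big],\\
Z_0-Z_1&=\theta Z_0\,[\,p_0-w_1+o(1)].
\end{align*}
The sum of these two terms is $\theta Z_0[p_0-\zeta f^-(\lambda)-\kappa^-q_0+o(1)]$. At the right end, the same computation gives $\theta Z_N[\zeta f^+(\lambda)-p_N-\kappa^+q_N+o(1)]$. By \eqref{test} and \eqref{spread}, both are at most $o(1)\eps\theta U$. Since $q_x\ge V|p_x|$, we conclude that
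\begin{equation}\label{LU}
(\partial_s+\mathfrak L)U\le\eps\theta\sum_{x=1}^{N-1}Z_x\big[W_{p_x}(\sigma(x),\sigma(x+1))-V|p_x|\big]+o(1)\eps\theta U .
\end{equation}

\subsubsection*{Corrector}
For $\rho\in\Delta$, \eqref{rates} gives
\[
\sum_{\alpha,\beta}\rho_\alpha\rho_\beta D(\alpha,\beta)(w(\beta)-w(\alpha))
=\frac12\sum_{\alpha,\beta}\rho_\alpha\rho_\beta(E_\alpha-E_\beta)(w(\beta)-w(\alpha))=-\zeta u_\lambda(j(\rho)).
\]
Put $\bar w=\zeta u_\lambda(\rho)$. By \eqref{flux} and the bound $|\lambda-\bar E(\rho)|\le V$,
\[
\sum_{\alpha,\beta}\rho_\alpha\rho_\beta W_p(\alpha,\beta)=-\Theta(\bar w-p)^2-(\lambda-\bar E(\rho))\bar w
\le V|p|+\frac{V^2}{4\Theta}\le V|p|+\frac\eta4 .
\]
Let $\mathcal L_0$ be the generator of the exchanges at rate one on $S^\Z$. Apply Lemma \ref{corrector} to $W_p$ for $p$ in a fine finite grid, and combine the resulting functions by a smooth partition of unity in $p$. This gives functions $\psi_p$, smooth in $p$ and depending only on the sites of a fixed interval $[-R,R]$, such that
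\begin{equation}\label{corr}
W_p(\sigma(0),\sigma(1))+(\mathcal L_0\psi_p)(\sigma)\le V|p|+\frac\eta2,
\qquad\sigma\in S^\Z,\quad|p|\le\|\partial_y\varphi\|_\infty .
\end{equation}
For $R+2\le x\le N-R-1$, let $\Psi_x=\psi_{p_x}(\sigma(x+\cdot))$, and set
\[
\widetilde U=U+\eps\theta\sum_{x=R+2}^{N-R-1}Z_x\Psi_x=U(1+o(1)).
\]
The reservoirs do not change $Z_x\Psi_x$, and only a bounded number of exchanges do. These have rates $1+O(\eps)$, and they multiply $Z_x$ by $1+O(\theta)$. Hence
\[
(\partial_s+\mathfrak L)(Z_x\Psi_x)=Z_x\big[(\mathcal L_0\psi_{p_x})(\sigma(x+\cdot))+o(1)\big].
\]
The $O(1)$ sites which carry no corrector contribute $O(\eps\theta^2)U$ to \eqref{LU}, by \eqref{spread}. Therefore \eqref{LU} and \eqref{corr} give, for small $\varpi$,
\begin{equation}\label{drift}
(\partial_s+\mathfrak L)\widetilde U\le\eta\,\eps\theta\,\widetilde U .
\end{equation}

\subsubsection*{Exponential bound}
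Let $F=\theta^{-1}\log(\theta\widetilde U)$. If a transition changes $\widetilde U$ by $\theta\widetilde U\xi$, it increases $F$ by at most $\xi$. We have $|\xi|\le KZ_x/U$ for the exchange at $(x,x+1)$. For the two reservoirs, $|\xi|\le KZ_0/(\gamma^-U)$ and $|\xi|\le KZ_N/(\gamma^+U)$. Thus $|\xi|\le K$, and by \eqref{spread} the sum of $\xi^2$ over all transitions, weighted by their rates, is at most
\[
\frac K{U^2}\Big(\frac{Z_0^2}{\gamma^-}+\sum_{x=1}^{N-1}Z_x^2+\frac{Z_N^2}{\gamma^+}\Big)\le K\,\frac{\max_xZ_x}U\le K\eps .
\]
Use $e^z\le1+z+z^2$ for $|z|\le1$, together with \eqref{drift}. For a small $\nu>0$ which does not depend on $N$, $\eps$ or $\gamma^\pm$,
\[
(\partial_s+\mathfrak L)e^{\nu F}\le(\nu\eta\eps+K\nu^2\eps)\,e^{\nu F}\le2\nu\eta\eps\,e^{\nu F}.
\]
Hence $\exp\{\nu(F_s-2\eta\eps s)\}$ is a positive supermartingale, and
\[
\mathbb P\Big(\sup_{s\le Nt_2/\eps}F_s-F_0\ge(2t_2+1)\eta N\Big)\le e^{-\nu\eta N}.
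\]

It remains to compare $F$ with $\max_xg_x$. By \eqref{spread}, and because $\theta/\gamma^\pm$ is bounded,
\[
K^{-1}e^{\theta\max_xg_x}\le\theta\widetilde U\le KN\theta\,e^{\theta\max_xg_x}.
\]
Since $\log(N\theta)/(N\theta)\to0$, this shows that $F/N=\max_y(\zeta G_\lambda-\varphi)(\eps s/N,y)+o(1)$. We conclude by choosing $\eta=\delta/(2t_2+2)$. \qed

\subsection{Proof of Proposition \ref{limit}}

For $\lambda\in I$, let $M=M(\lambda)$ be the largest of the numbers $|f^\pm(\lambda)|$ and $|\lambda-E_\alpha|^{-1}$, $\alpha\in S$. The functions $G_\lambda(t,\cdot)$ are $M$-Lipschitz. For $d>0$, fix a smooth convex function $\chi$ which vanishes on $(-\infty,d/2]$ and has slope $M$ on $[d,\infty)$. Then $0\le\chi'\le M$ and $\chi(z)\ge M(z-d)$. Consider
\[
\varphi_1(t,z)=\chi(|z-y|)+VMt,\qquad\varphi_2(t,z)=\chi\big(|z-y|-V(t_2-t)\big).
\]
Let $(\tau_l)$ enumerate all the tests of one of these two forms for which $y$, $d$ and $t_1<t_2\le0$ are rational, and $\lambda$ is rational or one of the $r_k^\pm$.

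The function $\varphi_1$ gives a test for both signs $\zeta$ when $d\le y\le1-d$. Hence
\[
\limsup_{i\to\infty}\ \sup_{t_1\le t\le t_2}|G^i_\lambda(t,y)-G^i_\lambda(t_1,y)|\le VM(t_2-t_1)+Md .
\]
By Lemma \ref{elem}(a), $H^i$ is a fixed linear function of $n+2$ of the $G^i_\lambda$. It is also uniformly Lipschitz in $y$. The Arzel\`a-Ascoli argument then gives a subsequence of $H^i-H^i(0,0)$ which converges locally uniformly to a Lipschitz function $H$. The first two properties in Definition \ref{adm} pass to the limit, and $\Err_{\tau_l}(H)=0$ for all $l$.

Let $(\zeta,\lambda,t,y,h)$ satisfy (L) and (R), with $t,y,h$ rational and $\lambda$ as above. Take $t_2=t$ and $t_1=t-h$. The derivative $\partial_z\varphi_2$ at $z=0$ is nonpositive, and it equals $-M$ if $y>Vh$ and $d$ is small. The symmetric statement holds at $z=1$. Also $\partial_t\varphi_2=V|\partial_z\varphi_2|$. So $\varphi_2$ gives a test, and this test yields \eqref{MP} up to an error $Md$. Let $d\to0$. The general case of \eqref{MP} follows by continuity, because the conditions on $\lambda$ define subintervals of $I_k$ whose endpoints in $I_k$ belong to $\{r_k^-,r_k^+\}$. \qed

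\section{Classification of the admissible trajectories}\label{sec:class}

In this section, $H$ is an admissible trajectory. We write $\rho=\partial_yH\in\Delta$, $r_k=r_k(\rho)$ and $\bar E=\bar E(\rho)$. Let $\zeta_k=1$ if $r_k^-\le r_k^+$, and $\zeta_k=-1$ otherwise. Let $\mathcal I_k$ be the closed interval with endpoints $r_k^-$ and $r_k^+$.

\subsection{Range of the Riemann invariants}

\begin{lemma}\label{track}
Let $t\le0$ and $\lambda\in I$.
\begin{itemize}
\item[(a)] If $\zeta f^-(\lambda)>0$ and $\zeta f^+(\lambda)>0$, then $\zeta G_\lambda(t,\cdot)$ is nondecreasing.
\item[(b)] If $f^-(\lambda)>0>f^+(\lambda)$, there are no $x<y<z$ with $G_\lambda(t,y)<\min\{G_\lambda(t,x),G_\lambda(t,z)\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that (a) fails, so that $\zeta G_\lambda(t,x)-\zeta G_\lambda(t,y)=d>0$ for some $x<y$. Put $h=d/(3VM)$, where $M=M(\lambda)$ is as above. Then $y-x\ge3Vh$. Conditions (L) and (R) hold for the sign $\zeta$ at $x$, and for the sign $-\zeta$ at $y$. By \eqref{MP}, there are $x'<y'$ such that
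\[
\zeta G_\lambda(t-h,x')\ge\zeta G_\lambda(t,x),\qquad\zeta G_\lambda(t-h,y')\le\zeta G_\lambda(t,y).
\]
The difference between these two values is still at least $d$, so the step can be repeated with the same $h$. Thus, at each time $t-ih$, $i\in\mathbb N$, the function $G_\lambda$ takes the value $G_\lambda(t,x)$ somewhere. As $G_\lambda$ is Lipschitz, $s\mapsto G_\lambda(s,0)$ is bounded on $(-\infty,t]$.

The inequalities from which we started are strict, so the same conclusion holds for all nearby $\lambda$. By Lemma \ref{elem}(a), $s$ is a linear combination of $n+2$ of these bounded functions, which is absurd.

For (b), we follow three points in the same way. Inequality \eqref{MP} with $\zeta=1$ applies at $x$ and $z$ without restriction. With $\zeta=-1$ it applies at $y$, because $x$ and $z$ keep $y$ at distance at least $3Vh$ from the boundary. Here $d$ is the gap between $G_\lambda(t,y)$ and the smaller of the two other values. We reach the same contradiction.
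\end{proof}

\begin{lemma}\label{weak}
Almost everywhere, $r_k\in\mathcal I_k$ for all $k$, and $\partial_tH=-j(\rho)$. Consequently,
\begin{equation}\label{transport}
\partial_tG_\lambda=-(\lambda-\bar E)\,\partial_yG_\lambda,\qquad\lambda\in I .
\end{equation}
\end{lemma}

\begin{proof}
Consider an interior point at which $H$ is differentiable. Apply Lemma \ref{track}(a) to all $\lambda\in I_k\setminus\mathcal I_k$. By \eqref{sign}, we get $r_k\in\mathcal I_k\subset I_k$.

Letting $h\to0$ in \eqref{MP}, with both signs, gives $|\partial_tG_\lambda|\le V|\partial_yG_\lambda|=V|u_\lambda(\rho)|$ for all $\lambda\in I$. At $\lambda=r_k$, this means that $u_{r_k}(\partial_tH)=1$. By \eqref{flux}, also $u_{r_k}(-j(\rho))=1$. The entries of $\partial_tH+j(\rho)$ add up to zero, so this vector vanishes by Lemma \ref{elem}(b). Equation \eqref{transport} follows from \eqref{flux}.
\end{proof}

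\subsection{Interaction functional}

If $\lambda\in\mathcal I_k$, the sign $\zeta=-\zeta_k$ satisfies $\zeta f^-(\lambda)\ge0\ge\zeta f^+(\lambda)$. Then \eqref{MP} holds without restriction, and therefore
\begin{equation}\label{mono}
t\longmapsto\min_y\zeta_kG_\lambda(t,y)\quad\text{is nondecreasing for every }\lambda\in\mathcal I_k .
\end{equation}
Define
\[
A_k=\zeta_kG_{r_k^-},\qquad B_k=-\zeta_kG_{r_k^+},\qquad a_k=\partial_yA_k,\qquad b_k=\partial_yB_k .
\]
By \eqref{sign} and Lemma \ref{weak},
\begin{equation}\label{ab}
a_k=|r_k-r_k^-|\,\omega_{r_k^-}(\rho)\ge0,\qquad b_k=|r_k-r_k^+|\,\omega_{r_k^+}(\rho)\ge0 .
\end{equation}
So $A_k$ and $B_k$ are nondecreasing in $y$, and \eqref{mono} shows that
\begin{equation}\label{ends}
A_k(t,0)\text{ is nondecreasing in }t,\qquad B_k(t,1)\text{ is nonincreasing in }t .
\end{equation}
For $i\le k$, let
\[
Q_{ik}(t)=\iint_{0<x<y<1}a_k(t,x)\,b_i(t,y)\,dx\,dy .
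\]

\begin{lemma}\label{glimm}
The function $Q_{ik}$ is Lipschitz, and for almost every $t$,
\[
Q_{ik}'(t)\le-(r_k^--r_i^+)\int_0^1a_kb_i\,dy .
\]
\end{lemma}

\begin{proof}
Write $A=A_k$ and $B=B_i$, so that $Q_{ik}=\int_0^1[A(t,y)-A(t,0)]\,\partial_yB(t,y)\,dy$. If $A$ and $B$ are smooth, an integration by parts gives
\begin{align*}
Q_{ik}'={}&\int_0^1(\partial_tA\,\partial_yB-\partial_yA\,\partial_tB)\,dy\\
&-[B(t,1)-B(t,0)]\,\frac d{dt}A(t,0)+[A(t,1)-A(t,0)]\,\frac d{dt}B(t,1).
\end{align*}
The integrated form of this identity extends to Lipschitz functions by mollification. The last two terms are nonpositive by \eqref{ends}. By \eqref{transport}, the integrand equals $-(r_k^--r_i^+)a_kb_i$.
\end{proof}

The factor $r_k^--r_i^+$ is positive if $i<k$, and also if $i=k$ and $r_k^->r_k^+$.

\subsection{Proof of Proposition \ref{liouville}}

\subsubsection*{Step 1: waves which move to the right}
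We show by downward induction that $r_k=r_k^-$ almost everywhere when $v_k^->0$. For such a $k$, we have $v_i^->0$ for all $i>k$, so we may assume that $r_i=r_i^-$ for these $i$. By \eqref{factor}, \eqref{ab} and the fact that $r_k\in\mathcal I_k$,
\[
r_k^--\bar E=r_k^-+r_k+\ell_k+\sum_{i<k}(r_i-r_i^+)\ge v_k^--K\sum_{i<k}b_i .
\]
Consider
\[
\Phi(t)=\int_0^1[A_k(t,y)-A_k(t,0)]\,dy+K'\sum_{i<k}Q_{ik}(t).
\]
By \eqref{transport} and \eqref{ends}, the derivative of the first term is at most $-\int_0^1(r_k^--\bar E)a_k\,dy$. If $K'$ is large enough, Lemma \ref{glimm} then gives
\[
\Phi'\le-v_k^-\int_0^1a_k\,dy\le-c\,\Phi .
\]
Since $\Phi$ is bounded and nonnegative, it vanishes by Lemma \ref{elem}(c). Hence $a_k=0$, that is, $r_k=r_k^-$.

\subsubsection*{Step 2: waves which move to the left}
In the same way, we show by upward induction that $r_k=r_k^+$ when $v_k^+<0$. If $r_i=r_i^+$ for $i<k$, then
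\[
r_k^+-\bar E=r_k^++r_k+\ell_k+\sum_{i>k}(r_i-r_i^-)\le v_k^++K\sum_{i>k}a_i .
\]
The function $\Phi=\int_0^1[B_k(t,1)-B_k(t,y)]\,dy+K'\sum_{i>k}Q_{ki}$ satisfies $\Phi'\le v_k^+\int_0^1b_k\,dy\le-c\,\Phi$. So it vanishes, and $b_k=0$.

\smallskip
If there is no critical index, Steps 1 and 2 show that $\rho=\rho^*$. Otherwise, let $k$ be critical. All the other invariants are then constant, with the values \eqref{rstar}, and $\bar E=-r_k-\ell_k$.

\subsubsection*{Step 3: critical rarefaction}
Suppose that $r_k^-\le r_k^+$. Then $\lambda=-\ell_k/2$ belongs to $\mathcal I_k$, and $\lambda-\bar E=r_k-\lambda$. By \eqref{transport} and \eqref{sign},
\[
\partial_tG_\lambda=-(r_k-\lambda)^2\omega_\lambda(\rho)\le-c\,(\partial_yG_\lambda)^2 .
\]
Let $\Phi=\int_0^1G_\lambda\,dy-\min_yG_\lambda$. We have $0\le\Phi\le\int_0^1|\partial_yG_\lambda|\,dy$. Therefore \eqref{mono} and the Cauchy-Schwarz inequality give $\Phi'\le-c\,\Phi^2$. By Lemma \ref{elem}(c), $\Phi=0$. Thus $r_k=\lambda$, and $\rho=\rho^*$.

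\subsubsection*{Step 4: coexistence}
Suppose that $r_k^->r_k^+$. By Lemma \ref{track}(b), for each $\lambda\in(r_k^+,r_k^-)$ the function $G_\lambda(t,\cdot)$ is first nondecreasing and then nonincreasing. So $r_k\ge\lambda$ almost everywhere to the left of some point, and $r_k\le\lambda$ almost everywhere to its right. Using all rational $\lambda$, we see that $r_k(t,\cdot)$ agrees almost everywhere with a nonincreasing function.

The other invariants are constant, so the factors $\omega$ in \eqref{ab} are constant, and $a_k(t,\cdot)$ is nondecreasing. It follows that $Q_{kk}\le\int_0^1a_kb_k\,dy$. Lemma \ref{glimm} now gives $Q_{kk}'\le-c\,Q_{kk}$, hence $Q_{kk}=0$, and then $a_kb_k=0$ almost everywhere. Thus, for almost every $t$, the function $r_k(t,\cdot)$ is a step from $r_k^-$ to $r_k^+$. In other words, $\rho(t,\cdot)\in\mathcal S$.

\smallskip
In all cases, $\rho(t,\cdot)\in\mathcal S$ for almost every $t$, and $\partial_tH=-j(\rho)=-J^*$ almost everywhere. The second fact shows that $\rho$ does not depend on $t$, which completes the proof. \qed

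\subsection{Proof of Theorem \ref{extremal}}

For $J\in\R^{n+1}$, write $\mathcal J(\lambda)=-u_\lambda(J)$. The conditions of the theorem say that, for each $k$, the function $\zeta_k(\mathcal J-1)$ is nonnegative on $\mathcal I_k$ and vanishes at some point of $\mathcal I_k$.

Take $J=J^*$. By Propositions \ref{micro} and \ref{limit}, there exists an admissible trajectory. By Proposition \ref{liouville}, it satisfies $\partial_tG_\lambda=\mathcal J(\lambda)-1$. Hence \eqref{mono} gives $\zeta_k(\mathcal J-1)\ge0$ on $\mathcal I_k$. By \eqref{flux}, equality holds at the $k$-th invariant of $\rho^*$, or of $\rho^{*,\pm}$ at coexistence, and this point lies in $\mathcal I_k$.

If $J$ and $J'$ both satisfy the conditions, then $\mathcal J-\mathcal J'$ is nonnegative at one point of $\mathcal I_k$ and nonpositive at one point of $\mathcal I_k$. It therefore has a zero in each $I_k$, and $J=J'$ by Lemma \ref{elem}(b). \qed

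\appendix

\section{Basic tools}

\subsection{The corrector}

For a local function $\psi$ on $S^\Z$, let $(\mathcal L_0\psi)(\sigma)=\sum_{x\in\Z}[\psi(\sigma^{x,x+1})-\psi(\sigma)]$.

\begin{lemma}\label{corrector}
For every $W:S\times S\to\R$ and every $\delta>0$, there is a local function $\psi$ such that, for all $\sigma\in S^\Z$,
\[
W(\sigma(0),\sigma(1))+(\mathcal L_0\psi)(\sigma)\le\max_{\rho\in\Delta}\sum_{\alpha,\beta}\rho_\alpha\rho_\beta W(\alpha,\beta)+\delta .
\]
\end{lemma}

\begin{proof}
We use the minimax theorem \cite{sion}: for a function which is affine and continuous in each of two variables, one ranging over a compact convex set and the other over a convex set, the maximum in the first and the infimum in the second can be interchanged. Apply it to the probability measures $\mu$ on $S^\Z$ and to the functions $\mathcal L_0\psi$. We get
\[
\inf_\psi\max_\sigma\,(W+\mathcal L_0\psi)=\max_\mu\inf_\psi\int(W+\mathcal L_0\psi)\,d\mu .
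\]
The inner infimum on the right is $-\infty$ unless $\int\mathcal L_0\psi\,d\mu=0$ for all local $\psi$. It is enough to bound $\int W\,d\mu$ for such a $\mu$.

Fix $\alpha$ and $\beta$. The bounded function $h(x,y)=\mu(\sigma(x)=\alpha,\sigma(y)=\beta)$ is harmonic for the simple random walk on the following connected graph. Its vertices are the pairs $(x,y)\in\Z^2$ with $x\ne y$. Its edges are the nearest neighbor edges of $\Z^2$ between such pairs, together with the edges from $(x,x+1)$ to $(x+1,x)$. The edges which leave the square $[-l,l]^2$ form disjoint cutsets of size $O(l)$. By the Nash-Williams criterion \cite[Chapter 2]{lp}, divergence of the sum of the inverse sizes of such cutsets implies recurrence. Hence $h$ is constant.

With $\rho^l=l^{-1}\sum_{x=1}^le_{\sigma(x)}\in\Delta$, it follows that $h(0,1)=\lim_{l\to\infty}\int\rho^l_\alpha\rho^l_\beta\,d\mu$. Multiplying by $W(\alpha,\beta)$ and summing gives the required bound.
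\end{proof}

\subsection{Elementary facts}

\begin{lemma}\label{elem}\leavevmode
\begin{itemize}
\item[(a)] If $\lambda_1,\dots,\lambda_{n+2}\in I$ are distinct, the linear map $(h,t)\mapsto(u_{\lambda_i}(h)-t)_{1\le i\le n+2}$ of $\R^{n+2}$ is invertible.
\item[(b)] If $\sum_\alpha h_\alpha=0$ and $\lambda\mapsto u_\lambda(h)$ has $n$ distinct zeros in $I$, then $h=0$.
\item[(c)] Let $\Phi:(-\infty,0]\to[0,\infty)$ be bounded and Lipschitz, and let $c>0$. If $\Phi'\le-c\,\Phi$ almost everywhere, or $\Phi'\le-c\,\Phi^2$ almost everywhere, then $\Phi=0$.
\end{itemize}
\end{lemma}

\begin{proof}
After multiplication by $\prod_\alpha(\lambda-E_\alpha)$, the function $u_\lambda(h)-t$ becomes a polynomial of degree at most $n+1$. The degree is at most $n-1$ if $t=0$ and $\sum_\alpha h_\alpha=0$. This polynomial is zero only if $h=0$ and $t=0$, which proves (a) and (b).

In (c), $\Phi$ is nonincreasing. If $\Phi(t_0)>0$, then $\Phi'$ is bounded above by a negative constant on $(-\infty,t_0]$, and $\Phi$ is unbounded.
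\end{proof}

\end{document}
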